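# Static wormholes on connected sums of lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study smooth, static, asymptotically flat solutions of the four-dimensional Einstein equations coupled to a massless phantom scalar field. The Ellis–Bronnikov wormhole is known to be the only solution with two ends, provided that the asymptotic values of the fields satisfy a certain bound. We show that this bound cannot be removed, by giving explicit solutions on every twice-punctured lens space.

We then determine the topology of all axisymmetric solutions with vanishing first Betti number. A rational homology sphere with $N\geq 2$ punctures carries one if and only if $N$ is even and the manifold is a connected sum of at most $N-1$ lens spaces. The parity obstruction is special to a single real field: with a complex phantom scalar, every $N\geq 2$ occurs.

## 1 Introduction

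A recurring theme in general relativity is that a regular, static, asymptotically flat solution should be spherically symmetric. For traversable wormholes, the model case is gravity coupled to a massless *phantom* scalar field $\phi$, that is, one with negative kinetic energy. Write a static space-time as $-e^{2u}dt^2+e^{-2u}g$, with $g$ a Riemannian metric on a three-manifold $M$. The field equations are then

$$\mathrm{Ric}_g=2\,du^2-2\,d\phi^2,\qquad \Delta_g u=0,\qquad \Delta_g\phi=0. \tag{1.1}$$

The spherically symmetric solutions with two asymptotically flat ends were found by Ellis [Ell73] and Bronnikov [Bro73]. Using the positive mass theorem, Yazadjiev [Yaz17] proved that they are the only solutions with two ends which satisfy

$$[\phi]^2-[u]^2\leq\pi^2, \tag{1.2}$$

where $[f]$ is the difference of the limits of $f$ at the two ends. In five space-time dimensions, the corresponding bound was very recently shown to be necessary, by means of examples on the twice-punctured $S^2\times S^2$ [Wor26]. To our knowledge the question has remained open in four dimensions: see Problem 1.

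Yazadjiev also proposed to study solutions with more ends. Superposing wormholes along an axis gives multi-sheeted solutions [EKS16, GV17], but Clément showed that these have conical singularities in some sheets [Cle16]. Regular axisymmetric solutions with $2n$ ends were constructed by Makita et al. [Mak25], by gluing Weyl half-planes along cuts (see also [MIY26]). These authors expected solutions with an odd number of ends to exist as well, and suggested that a complex scalar field might support three ends. This leads to Problem 2, which asks what numbers of ends and what topologies occur.

We establish three main results. Theorem 4.4 answers Problem 1 in the negative. For each $m\geq2$, the formulae

$$g=\Big(\frac{1+s^2}{s^2+\cos^2\theta}\Big)^{1-\frac1m}\big(ds^2+(1+s^2)d\theta^2\big)+(1+s^2)\sin^2\theta\,d\varphi^2,\qquad \phi=\sqrt{2-\tfrac1m}\,\arctan s, \tag{1.3}$$

with $u=0$, define a smooth solution with two ends on every twice-punctured lens space $L(m,q)$. The local expression (1.3) belongs to the known family of ring wormholes [GV17], and its universal cover is a $2m$-sheeted solution of the kind found in [Mak25]. The new point is that the cone angle at the ring can be absorbed by an exceptional orbit, without creating further ends.

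Theorem 4.2 solves Problem 2 for axisymmetric solutions with vanishing first Betti number. A rational homology sphere carries such a solution with $N$ ends *if and only if $N$ is even and it is a connected sum of at most $N-1$ lens spaces*. Thus the expected odd-sheeted solutions do not exist in this class. For even $N$, on the other hand, a generic choice of the $2N-3$ parameters describing the orbit space is realised by a smooth solution. Third, Theorem 4.6 shows that a complex phantom scalar supports any number $N\geq2$ of ends. We make no claim about an odd number of ends for a real field when axial symmetry is dropped or when $b_1>0$.

The proofs rest on one observation. The bounded harmonic functions on the orbit space, modulo constants, behave like real polynomials of degree $N-2$, with critical points in the role of roots. For odd $N$ there must be a real root, and this contradicts a residue identity. For even $N$, the regularity conditions become the critical point equation of a circle-valued function, which is solvable because an Euler characteristic does not vanish. This last step is a real analogue of the count of critical points of master functions by Varchenko [Var95] and Orlik–Terao [OT95].

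The plan of the paper is the following. Section 2 translates axisymmetric wormholes into data on a half-plane. Section 3 introduces the critical divisor and proves the parity obstruction. Section 4 contains the existence results. A lemma on linear arrangements is proved in Appendix A.

## 2 Weyl data for axisymmetric wormholes

### 2.1 Background on Weyl metrics

We begin by fixing the class of solutions and recalling the classical Weyl reduction, cf. [Cle16, GV17].

**Definition 2.1.** *Let $Y$ be a closed, connected, oriented three-manifold and $N\geq2$. A* wormhole on $Y$ with $N$ ends *is a smooth solution $(g,u,\phi)$ of (1.1) on the complement $M$ of $N$ points of $Y$, with the following property. A punctured neighbourhood of each point is identified with the exterior of a ball in $\mathbb R^3$, on which $g-\delta$, $u-\mathrm{const}$ and $\phi-\mathrm{const}$ are $O(r^{-1})$, with the corresponding decay of two derivatives. The wormhole is* axisymmetric *if it is invariant under a circle action which is the standard rotation about a coordinate axis in each end.*

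The two questions of the introduction now read as follows.

**Problem 1.** *Is every wormhole with two ends an Ellis–Bronnikov solution?*

**Problem 2.** *For which pairs $(Y,N)$ is there a wormhole on $Y$ with $N$ ends? In particular, can $N$ be odd?*

Set $\alpha=\phi+u$ and $\beta=\phi-u$. Then (1.1) says that $\alpha,\beta$ are harmonic and that $\mathrm{Ric}_g=-2\,d\alpha\,d\beta$, where the product is symmetric. Suppose that $g=h+\rho^2d\varphi^2$, where $h$ is a metric and $\rho>0$ a function on a surface. If $K_h$ denotes the Gauss curvature, then

$$\mathrm{Ric}_g=K_h\,h-\rho^{-1}\nabla^2\rho-\rho\,(\Delta_h\rho)\,d\varphi^2. \tag{2.1}$$

An invariant function $f$ is $g$-harmonic precisely when

$$\operatorname{div}(\rho\nabla f)=0, \tag{2.2}$$

a condition which involves only the conformal class of $h$.

For invariant $\alpha,\beta$, the $d\varphi^2$-component of the field equations says that $\rho$ is harmonic. Locally, therefore, $\rho$ is the imaginary part of a holomorphic function $\zeta=z+i\rho$. Away from the zeros of $d\zeta$ we can write

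$$g=e^{2k}|d\zeta|^2+\rho^2d\varphi^2. \tag{2.3}$$

Given two solutions $f_1,f_2$ of (2.2), define the $(1,0)$-form

$$\Xi(f_1,f_2)=\frac{\rho\,\partial f_1\,\partial f_2}{\partial\rho}=2i\rho\,(f_1)_\zeta(f_2)_\zeta\,d\zeta .$$

By (2.1), the trace-free part and the trace of the remaining field equations are, respectively,

$$\partial k=-\Xi(\alpha,\beta),\qquad \Delta k=\nabla\alpha\cdot\nabla\beta. \tag{2.4}$$

Here and below, $\Delta$, $\nabla$ and $dA$ refer to the flat metric of a holomorphic coordinate.

**Lemma 2.2.** *One has $d\,\Xi(f_1,f_2)=-\frac i2\,(\nabla f_1\cdot\nabla f_2)\,dA$. In particular $\operatorname{Re}\Xi$ is closed, and the first equation in (2.4) implies the second.*

*Proof.* In the coordinate $\zeta$, equation (2.2) reads $f_{\zeta\bar\zeta}=\frac{i}{4\rho}(f_{\bar\zeta}-f_\zeta)$. Since $\rho_{\bar\zeta}=i/2$, we obtain

$$\partial_{\bar\zeta}\big(2i\rho\,(f_1)_\zeta(f_2)_\zeta\big)=-\tfrac12\big((f_1)_{\bar\zeta}(f_2)_\zeta+(f_1)_\zeta(f_2)_{\bar\zeta}\big)=-\tfrac14\nabla f_1\cdot\nabla f_2 .$$

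Now use $d\bar\zeta\wedge d\zeta=2i\,dA$ and $d\partial k=\frac i2\Delta k\,dA$. $\square$

### 2.2 Configurations and potentials

When there are several ends, $\zeta$ is no longer a global coordinate, but a branched covering. Let $\mathbb H$ be the upper half-plane, with coordinate $w$, and let $\overline{\mathbb H}=\mathbb H\cup\mathbb{RP}^1$.

**Definition 2.3.** *A* configuration *with $N$ ends is a rational function*

$$\zeta=z+i\rho=-\sum_{j=1}^N\frac{a_j}{w-x_j},\qquad a_j>0,$$

*where the $x_j\in\mathbb R$ are distinct. We write $\Sigma=\overline{\mathbb H}\setminus\{x_1,\dots,x_N\}$ and call $\partial\Sigma$ the* axis. *A* ring *is a zero $p\in\mathbb H$ of $d\zeta$. We denote by $\nu_p\geq0$ the order of vanishing of $d\zeta$ at a point $p\in\mathbb H$, and call a ring* simple *if $\nu_p=1$.*

The function $\rho$ is positive on $\mathbb H$ and vanishes on the axis. The map $\zeta$ is real, has degree $N$, and is unramified along $\mathbb{RP}^1$. The Riemann–Hurwitz formula therefore gives

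$$\sum_{p\in\mathbb H}\nu_p=N-1 .$$

Moreover, $(z,\rho)$ are coordinates near each point of the axis. They also identify a punctured neighbourhood of each $x_j$ in $\overline{\mathbb H}$ with the exterior of a half-disc.

A *potential* is a bounded real solution of (2.2) on $\mathbb H$. We denote by $V$ the space of potentials modulo constants.

**Lemma 2.4.** *Near the axis and in each end, a potential is a smooth axisymmetric Euclidean harmonic function in the cylindrical coordinates $(z,\rho,\varphi)$. It has a limit at each $x_j$. These limits determine the potential and can be prescribed arbitrarily. In particular, $\dim V=N-1$.*

*Proof.* Choose a smooth conformal metric $h_0$ on $\Sigma$ which equals $|d\zeta|^2$ outside a compact subset of $\mathbb H$. Collapse the circles over the axis in $\Sigma\times S^1$. The metric $h_0+\rho^2d\varphi^2$ is then smooth and flat near the axis, and has $N$ exactly Euclidean ends.

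On such a manifold every bounded harmonic function has a limit at each end, and the limits determine it by the maximum principle. To prescribe them, take a function which is constant far out in each end and correct it by the Green potential of its Laplacian, cf. [LT92]. By uniqueness, these harmonic functions are invariant, so they are potentials. Conversely, a potential lifts to a bounded harmonic function off the axis. It extends across the axis, which has codimension two. $\square$

For potentials $f_1,f_2$ and $p\in\mathbb H$ we set

$$\operatorname{res}_p\Xi=\lim_{w\to p}\,(w-p)\,\frac{\Xi}{dw},$$

whenever the limit exists. It vanishes if $p$ is not a ring. At a simple ring it always exists, and

$$\frac{\Xi}{dw}=\frac{\operatorname{res}_p\Xi}{w-p}+O(1),\qquad \operatorname{res}_p\Xi(f_1,f_2)=\frac{\rho(p)}{\rho_{ww}(p)}\,(f_1)_w(p)\,(f_2)_w(p). \tag{2.5}$$

The following identity drives both the obstruction and the construction.

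**Lemma 2.5.** *If $\Xi(f_1,f_2)$ has a residue at every ring, then*

$$\sum_p\operatorname{res}_p\Xi(f_1,f_2)=\frac1{4\pi}\int_{\mathbb H}\nabla f_1\cdot\nabla f_2\,dA .$$

*In particular, the sum of the residues is real.*

*Proof.* By Lemma 2.4, the form $\Xi$ vanishes along the axis and is $O(|\zeta|^{-3})\,d\zeta$ in each end. Remove small discs around the rings and neighbourhoods of the ends, and apply Stokes' theorem. In the limit we obtain $\int d\,\Xi=-2\pi i\sum_p\operatorname{res}_p\Xi$. The claim follows from Lemma 2.2. $\square$

### 2.3 From wormholes to Weyl data and back

An exceptional orbit of a circle action has *type* $(m,q)$, with $m$ and $q$ coprime, if it has a neighbourhood $(D^2\times S^1)/\mathbb Z_m$, where the generator acts by

$$(\tilde w,\varphi)\longmapsto(e^{2\pi i/m}\tilde w,\ \varphi+2\pi q/m). \tag{2.6}$$

We use the following case of Raymond's classification [Ray68]. *Let a circle act effectively on a closed oriented three-manifold, with orbit space a disc whose boundary is the fixed set. Then the manifold is the connected sum of one lens space $L(m,q)$ for each exceptional orbit of type $(m,q)$.* The empty sum is $S^3=L(1,q)$.

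**Proposition 2.6.** *Let $(g,u,\phi)$ be an axisymmetric wormhole with $N$ ends on a rational homology sphere $Y$. Then $M/S^1$ is identified with $\Sigma$, for some configuration, in such a way that $g$ has locally the form (2.3) and $\alpha,\beta$ are potentials. If $m_p$ is the order of the stabiliser of the orbit over $p\in\mathbb H$, then*

$$\operatorname{res}_p\Xi(\alpha,\beta)=\frac12\Big(\nu_p+1-\frac1{m_p}\Big). \tag{2.7}$$

*Furthermore, $Y$ is a connected sum of at most $N-1$ lens spaces.*

*Proof.* Let $\xi$ generate the action, and put $\rho=|\xi|$. Since $\alpha$ and $\beta$ are invariant, $\mathrm{Ric}(\xi,\cdot)=0$, and hence $d{*}d\xi^\flat=0$. By Cartan's formula, the twist $i_\xi{*}d\xi^\flat$ is constant. It vanishes at the fixed points, hence everywhere. Thus $\xi^\perp$ is integrable, and locally $g=h+\rho^2d\varphi^2$.

The action extends to $Y$. By the slice theorem, $Y/S^1$ is a compact oriented surface whose boundary is the fixed set, and there are finitely many exceptional orbits. The map $\pi_1(Y)\to\pi_1(Y/S^1)$ is surjective and $b_1(Y)=0$, so this surface is a disc.

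The double of $M/S^1$ carries the orbifold metric $h$. Near the axis it is the surface formed by two opposite meridian half-planes. Each of its ends is bi-Lipschitz to the exterior of a Euclidean disc, and is therefore conformally a punctured disc. So the double is a Riemann sphere with $N$ punctures, all on the fixed circle of an anticonformal involution. This identifies $M/S^1$ with $\overline{\mathbb H}\setminus\{x_1,\dots,x_N\}$, and we may take $x_j\neq\infty$.

The function $\rho$ is harmonic away from the orbifold points and bounded near them, so it is harmonic on $\mathbb H$. It is positive, tends to zero along the axis, and is unbounded at every $x_j$. By Herglotz's theorem, $\rho=\operatorname{Im}\zeta$ for a configuration $\zeta$. Similarly, $\alpha$ and $\beta$ are bounded solutions of (2.2) with removable singularities at the orbifold points, so they are potentials.

Fix $p\in\mathbb H$. Then $w-p=\tilde w^{m_p}$ for a conformal coordinate $\tilde w$ in which $h$ is smooth and non-degenerate. Comparing with (2.3), we find that

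$$k+\big(\nu_p+1-\tfrac1{m_p}\big)\log|w-p|$$

is a smooth function of $\tilde w$. Apply $(w-p)\partial_w=\frac1{m_p}\tilde w\,\partial_{\tilde w}$, let $w\to p$, and use (2.4). This gives (2.7).

If $\nu_p=0$, the residue vanishes, and (2.7) forces $m_p=1$. Every exceptional orbit therefore lies over a ring. There are at most $N-1$ rings, and Raymond's theorem gives the last statement. $\square$

Conversely, the residue condition is the only regularity condition to be imposed.

**Proposition 2.7.** *Let $\zeta$ be a configuration with $N$ ends, and choose coprime integers $m_p\geq1$ and $q_p$ for each ring. Let $\alpha,\beta$ be potentials such that, at each ring,*

$$\frac{\Xi(\alpha,\beta)}{dw}=\frac{\nu_p+1-1/m_p}{2(w-p)}+O(1).$$

*Then these data come from an axisymmetric wormhole with $N$ ends on $\#_p\,L(m_p,q_p)$.*

*Proof.* The form $\operatorname{Re}\Xi$ is closed, and its periods around the rings vanish because the residues are real. Since $\Sigma$ is simply connected, there is a function $k$ on the complement of the rings with $dk=-2\operatorname{Re}\Xi$. By Lemma 2.2 it satisfies (2.4).

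The function $k$ is constant on each component of the axis. In each end $|dk|=O(r^{-3})$, where $r=|\zeta|$, so the constants on adjacent components agree. We normalise $k=0$ on the whole axis.

Take the flat circle bundle over the complement of the rings which, near each ring, is the quotient of $\{\tilde w\neq0\}\times S^1$ by (2.6). Here $w-p=\tilde w^{m_p}$. Fill in the central orbits and collapse the fibres over the axis. The result is a manifold $M$, which by Raymond's theorem is $\#_pL(m_p,q_p)$ with $N$ points removed. In flat trivialisations, (2.3) defines a solution of the field equations on a dense open subset of $M$. It remains to check that $g$ is smooth and asymptotically flat.

Near the axis we have $k_\rho=\rho A$, where $A=\alpha_z\beta_z-\alpha_\rho\beta_\rho$. By Lemma 2.4, $A$ is smooth in Cartesian coordinates, and hence so is

$$k/\rho^2=\int_0^1t\,A(z,t\rho)\,dt .$$

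Consequently,

$$g=\delta+\frac{e^{2k}-1}{\rho^2}\big(\rho^2dz^2+(\rho\,d\rho)^2\big)$$

is smooth across the axis.

In each end, $k/\rho^2=O(r^{-4})$, with the corresponding decay of all derivatives. This follows from the integral formula where $|z|\geq\rho$, and from $k=O(r^{-2})$ and (2.4) elsewhere. Thus $g=\delta+O(r^{-2})$.

Near a ring, write $h=e^{2k}|d\zeta|^2=e^{2\lambda}\,|w-p|^{2/m_p-2}\,|dw|^2$. The hypothesis on $\Xi$ says exactly that $\lambda_w$ is bounded. By (2.4), $\Delta\lambda=\nabla\alpha\cdot\nabla\beta$ on a punctured disc, and the right-hand side is smooth at $p$. Hence $\lambda$ is smooth. It follows that $h=m_p^2e^{2\lambda}|d\tilde w|^2$ is smooth and non-degenerate in $\tilde w$. The functions $\rho,\alpha,\beta$ are also smooth in $\tilde w$, which completes the proof. $\square$

*Remark* 2.8. Lemma 2.2, Lemma 2.5 and Proposition 2.7 hold, with the same proofs, if $d\alpha\,d\beta$ is replaced by a finite sum $\sum_j d\alpha_j\,d\beta_j$ and $\Xi$ by $\sum_j\Xi(\alpha_j,\beta_j)$. Only the sum needs to have residues. ◯

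## 3 The parity obstruction

### 3.1 The critical divisor

We fix a configuration with $N$ ends and attach to each non-zero $f\in V$ a divisor on $\mathbb{CP}^1$. The count below is an index argument of a type familiar for elliptic equations in the plane, cf. [AM92].

Since $f$ is real-analytic on $\mathbb H$, it is not constant on any open set. We define a multiplicity $\mu=\mu_x(f)\geq0$ by the leading term of $f-f(x)$ at the point $x$. In the following list, $c\neq0$ and $P_n$ is the Legendre polynomial.

1. At $p\in\mathbb H$, the leading Taylor term is harmonic by (2.2), and we write it as $\operatorname{Re}\big(c\,(w-p)^{\mu+1}\big)$. We set $\mu_{\bar p}(f)=\mu_p(f)$.
2. At a point $x$ of the axis, with $\zeta-\zeta(x)=re^{i\theta}$, the leading term is $c\,r^{\mu+1}P_{\mu+1}(\cos\theta)$.
3. At an end $x_j$, with $\zeta=re^{i\theta}$, the leading term is $c\,r^{-\mu-1}P_\mu(\cos\theta)$.

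The *critical divisor* of $f$ is $D(f)=\sum_x\mu_x(f)\,x$. For an effective divisor $D$ which is invariant under conjugation, we set

$$V(D)=\{f\in V\setminus\{0\}: D(f)\geq D\}\cup\{0\}.$$

**Lemma 3.1.** *Every non-zero $f\in V$ has $\deg D(f)=N-2$. Moreover, $V(D)$ is a linear subspace, and*

$$\dim V(D)=\max(N-1-\deg D,\,0).$$

*Proof.* Consider a function $r^a\Psi(\theta)$ on the plane, where $a>0$ and $\Psi$ has $2d$ zeros on the circle, all simple. Its gradient is $r^{a-1}e^{i\theta}(a\Psi+i\Psi')$. The curve $a\Psi+i\Psi'$ avoids the origin and crosses the imaginary axis $2d$ times, always clockwise. So the gradient has an isolated singularity of index $1-d$.

Extend $f$ to $\mathbb{CP}^1$ by reflection. The expansions above can be differentiated, so the index of $\nabla f$ is that of the leading term. The function $P_n(\cos\theta)$ has $2n$ simple zeros on the circle. In cases 1 and 2 the index is therefore $-\mu$. In case 3, using the coordinate $1/\zeta$, it is $1-\mu$. The Poincaré–Hopf theorem gives $N-\deg D(f)=2$.

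Raising the required multiplicity by one at a real point imposes the vanishing of one real coefficient. Doing so at a conjugate pair imposes the vanishing of one complex coefficient. Hence $V(D)$ is a subspace of codimension at most $\deg D$. By the first part, $V(D)=0$ when $\deg D\geq N-1$. If $\deg D<N-1$, adding $N-1-\deg D$ real points to $D$ cuts $V(D)$ down to zero. This gives the opposite inequality for the dimension. $\square$

### 3.2 Absence of real critical points

By (2.7), the residues of a wormhole are positive at all rings. We show that this alone excludes real points from the critical divisor. The argument is in the spirit of the Radó–Kneser–Choquet theorem on harmonic maps of the disc.

**Theorem 3.2.** *Let $\alpha,\beta\in V$, and suppose that $\operatorname{res}_p\Xi(\alpha,\beta)$ exists and is positive at every ring. Then $D(\alpha)$ contains no point of $\mathbb{RP}^1$. Consequently, $N$ is even.*

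*Proof.* There is at least one ring, so $\alpha\neq0$. Suppose that $x\in\mathbb{RP}^1$ occurs in $D(\alpha)$. By Lemma 3.1, the space $V(D(\alpha)-x)$ has dimension two. Complete $\alpha$ to a basis $\{\alpha,f\}$ of it.

At every $p\in\mathbb H$ we have $\mu_p(f)\geq\mu_p(\alpha)$. Therefore the quotient

$$F=f_w/\alpha_w$$

extends continuously to $\mathbb H$. Its value at $p$ is the ratio of the coefficients of $(w-p)^{\mu_p(\alpha)}$ in $f_w$ and $\alpha_w$.

Suppose that $F(p)=c$ is real for some $p\in\mathbb H$. Then $f-c\alpha$ is a non-zero element of $V(D(\alpha)-x+p+\bar p)$. This divisor has degree $N-1$, which contradicts Lemma 3.1. Since $\mathbb H$ is connected, $\operatorname{Im}F$ has a fixed sign.

Now $\Xi(f,\beta)=F\,\Xi(\alpha,\beta)$ has a residue at every ring, and

$$\operatorname{Im}\sum_p\operatorname{res}_p\Xi(f,\beta)=\sum_p\operatorname{Im}F(p)\,\operatorname{res}_p\Xi(\alpha,\beta)\neq0 .$$

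This contradicts Lemma 2.5. Hence $D(\alpha)$ consists of conjugate pairs, and its degree $N-2$ is even. $\square$

## 4 Existence of wormholes

### 4.1 Prescribing the residues

We now prove that, for even $N$, the residues at simple rings can be prescribed freely. No smallness or symmetry assumption is made on the configuration.

**Proposition 4.1.** *Let $N$ be even, and let $\zeta$ be a configuration with simple rings $p_1,\dots,p_{N-1}$. For any $\kappa_1,\dots,\kappa_{N-1}>0$, there are $\alpha,\beta\in V$ with $\operatorname{res}_{p_j}\Xi(\alpha,\beta)=\kappa_j$ for all $j$.*

*Proof.* Define real-linear maps $\ell_j\colon V\to\mathbb C$ by $\ell_j(f)=f_w(p_j)$. Then $\ker\ell_j=V(p_j+\bar p_j)$. By Lemma 3.1, the common kernel of any $d$ of these maps has dimension $\max(N-1-2d,0)$. In particular, $\ell=(\ell_1,\dots,\ell_{N-1})$ embeds $V$ as a real subspace $L\subset\mathbb C^{N-1}$ of half the real dimension.

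Put $c_j=\rho(p_j)/\rho_{ww}(p_j)\neq0$, and consider on $\mathbb C^{N-1}$ the non-degenerate real symmetric form

$$B(v,v')=\operatorname{Im}\sum_jc_jv_jv'_j .$$

By (2.5) and Lemma 2.5, the subspace $L$ is isotropic for $B$. Counting dimensions gives $L^\perp=L$.

Since $\dim V=N-1$ is odd, Lemma A.1 applies. It provides $\alpha\in V$, with all $\ell_j(\alpha)\neq0$, such that

$$\sum_j\kappa_j\operatorname{Im}\frac{\ell_j(f)}{\ell_j(\alpha)}=0\qquad\text{for all }f\in V.$$

This says that the vector with entries $v_j=\kappa_j/(c_j\ell_j(\alpha))$ lies in $L^\perp=L$. So $v=\ell(\beta)$ for some $\beta\in V$. By (2.5), the residue of $\Xi(\alpha,\beta)$ at $p_j$ is $c_j\ell_j(\alpha)\ell_j(\beta)=\kappa_j$. $\square$

Combining the results so far, we obtain the announced answer to Problem 2.

**Theorem 4.2.** *Let $Y$ be a rational homology three-sphere and $N\geq2$. There is an axisymmetric wormhole on $Y$ with $N$ ends if and only if $N$ is even and $Y$ is a connected sum of at most $N-1$ lens spaces. In that case, every configuration with $N$ ends and simple rings is realised by a wormhole on $Y$.*

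*Proof.* Necessity follows from Proposition 2.6 and Theorem 3.2.

For sufficiency, we first check that configurations with simple rings exist. Take $a_1=1$ and $a_j=\epsilon^2$ for $j\geq2$. For small $\epsilon>0$, the rings are

$$x_j+i\epsilon\,|x_j-x_1|+O(\epsilon^2),\qquad j=2,\dots,N.$$

These are $N-1$ distinct points, so they are all simple.

Now write $Y=\#_{j=1}^{N-1}L(m_j,q_j)$, allowing $m_j=1$, and fix any configuration with simple rings. Apply Proposition 4.1 with $\kappa_j=1-\frac1{2m_j}$. By (2.5), the hypothesis of Proposition 2.7 holds, and we obtain the desired wormhole. $\square$

*Remark* 4.3. Up to real Möbius transformations of $w$ and translations of $z$, configurations depend on $2N-3$ parameters, one of which is the overall scale. The configuration is determined by the wormhole together with its circle action. Having a multiple ring is a proper algebraic condition. Thus, even for $Y=S^3$, Theorem 4.2 gives inequivalent solutions for an open dense set of values of these parameters. ◯

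### 4.2 Wormholes with two ends

For $N=2$ everything is explicit, and we obtain the answer to Problem 1. Below, $s\in\mathbb R$ and $\theta\in[0,\pi]$, and the ring is the point $s=0$, $\theta=\pi/2$.

**Theorem 4.4.** *Let $m\geq1$ and $q$ be coprime, let $b\in\mathbb R$, and put $\sigma=2-\frac1m$. The metric $g$ in (1.3), together with*

$$\phi=\sqrt\sigma\,\cosh b\,\arctan s,\qquad u=\sqrt\sigma\,\sinh b\,\arctan s,$$

*defines a wormhole with two ends on $L(m,q)$, for which*

$$[\phi]^2-[u]^2=\Big(2-\frac1m\Big)\pi^2 .$$

*Up to scaling $g$, adding constants to $u$ and $\phi$, and changing the sign of $\phi$, these are all the axisymmetric wormholes with two ends on rational homology spheres.*

*Proof.* A configuration with two ends is a double cover of the closed half-plane branched at one point. After a scaling and a translation of $z$, it is therefore

$$\zeta=\sinh v,\qquad v=t+i\theta\in\mathbb R\times[0,\pi],$$

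with its ring at $v=i\pi/2$. Put $s=\sinh t$. Then $\rho=\cosh t\,\sin\theta$, and $f_0=\arctan s$ solves (2.2), because $\partial_tf_0=1/\cosh t$. By Lemma 2.4, $f_0$ spans $V$. We compute

$$\Xi(f_0,f_0)=\frac{i\sin\theta}{2\cosh t\,\cosh v}\,dv=-\partial k_0,\qquad k_0=\log\frac{\cosh t}{|\cosh v|}.$$

The residue at the ring is $\frac12$, and $k_0$ vanishes on the axis.

Write $\alpha=A_1f_0$ and $\beta=A_2f_0$, modulo constants. Condition (2.7) becomes $A_1A_2=\sigma$, whose solutions are $(A_1,A_2)=\pm\sqrt\sigma\,(e^b,e^{-b})$. Then $k=\sigma k_0$. Using $|d\zeta|^2=|\cosh v|^2|dv|^2$ and $|\cosh v|^2=s^2+\cos^2\theta$, we see that (2.3) is the metric in (1.3). Existence follows from Proposition 2.7, and completeness of the list from Proposition 2.6. $\square$

*Remark* 4.5. The case $m=1$ is the Ellis–Bronnikov family. So in the axisymmetric, simply connected case, uniqueness holds without the bound (1.2). For $m\geq2$ the fundamental group is $\mathbb Z_m$, and the solution is not an Ellis–Bronnikov wormhole.

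After rescaling $g$ by $R^2$, the mass and scalar charge at the end $s\to+\infty$ are $R\sqrt\sigma\sinh b$ and $R\sqrt\sigma\cosh b$. Every Ellis–Bronnikov wormhole therefore shares its mass and charge with smooth two-ended solutions of infinitely many topological types. ◯

### 4.3 A complex scalar field

Finally, we confirm the suggestion of [Mak25] for a complex phantom field $\Phi=\phi_1+i\phi_2$. With $u=0$, the field equations are

$$\mathrm{Ric}_g=-2\,(d\phi_1^2+d\phi_2^2),\qquad\Delta_g\Phi=0. \tag{4.1}$$

**Theorem 4.6.** *For every $N\geq2$, the system (4.1) has a smooth axisymmetric solution on $S^3$ minus $N$ points, with $N$ asymptotically flat ends.*

*Proof.* Replace $\mathbb H$ by the unit disc and take $\zeta=i(1+w^N)/(1-w^N)$. Up to a Möbius transformation and a real constant, this is a configuration. Its ends are the powers of $\omega=e^{2\pi i/N}$. Its only ring is $w=0$, with $\nu_0=N-1$, and

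$$\rho=1+O(|w|^N),\qquad\rho_w=\frac{Nw^{N-1}}{(1-w^N)^2}.$$

Let $\Phi$ be the complex potential with limit $\omega^j$ at the end $\omega^j$. By the uniqueness in Lemma 2.4, $\Phi(\omega w)=\omega\,\Phi(w)$.

Equation (2.2) gives $\Delta\Phi=O(|w|^{N-1})$. So the Taylor polynomial of $\Phi$ of degree $N$ at the origin is harmonic. By equivariance,

$$\Phi=c_1w+c_2\bar w^{N-1}+O(|w|^{N+1})$$

for some $c_1,c_2\in\mathbb C$. Hence

$$\Xi(\phi_1,\phi_1)+\Xi(\phi_2,\phi_2)=\frac{\rho\,\partial\Phi\,\partial\bar\Phi}{\partial\rho}=\Big(\frac{(N-1)\,c_1\bar c_2}{N\,w}+O(1)\Big)dw .$$

By Lemma 2.5 and Remark 2.8, the residue equals $\frac1{4\pi}\int\big(|\nabla\phi_1|^2+|\nabla\phi_2|^2\big)dA$, which is positive. Multiplying $\Phi$ by a positive constant, we can make the residue equal to $\frac12(N-1)$. Proposition 2.7, with $m_0=1$, and Remark 2.8 now give the solution. $\square$

## A Real arrangements of codimension two

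This appendix proves the finite-dimensional statement used in Proposition 4.1. For complex hyperplane arrangements, the corresponding result is in [Var95, OT95].

**Lemma A.1.** *Let $V$ be a real vector space of dimension $2n+1$, and let $\ell_1,\dots,\ell_{2n+1}\colon V\to\mathbb C$ be real-linear. Assume that, for every $d$, the common kernel of any $d$ of these maps has dimension $\max(2n+1-2d,0)$. Then, for any $\kappa_j>0$, the one-form*

$$\vartheta=\sum_j\kappa_j\operatorname{Im}\frac{d\ell_j}{\ell_j}$$

*has a zero on $V\setminus\bigcup_j\ker\ell_j$.*

*Proof.* The form $\vartheta$ annihilates the radial direction, which settles the case $n=0$. For $n\geq1$, let $S$ be the unit sphere of an inner product on $V$. It suffices to find a zero of the pull-back of $\vartheta$ to

$$U=S\setminus\bigcup_j\ker\ell_j .$$

The common kernel of $d$ of the $\ell_j$ meets $S$ in a sphere of dimension $2n-2d$ if $d\leq n$, and does not meet $S$ otherwise. Since $U$ has even dimension, its Euler characteristic agrees with the compactly supported one. Inclusion–exclusion therefore gives

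$$\chi(U)=2\sum_{d=0}^n(-1)^d\binom{2n+1}{d}=2(-1)^n\binom{2n}{n}\neq0. \tag{A.1}$$

Consider $G=\sum_j\log|\ell_j|$, a proper function on $U$ which is bounded above. We claim that $dG$ and $\vartheta$ are linearly independent near $S\setminus U$.

Let $y\in S\setminus U$ and $J=\{j:\ell_j(y)=0\}$. By hypothesis, the real and imaginary parts of the $\ell_j$, for $j\in J$, are linearly independent. Since they vanish at $y$, they form part of a coordinate system on $S$ near $y$. Fix $j\in J$. Let $X_1$ and $X_2$ generate dilation and rotation of the coordinate $\ell_j$, with the other coordinates held fixed. Both fields vanish at $y$. So, as we approach $y$ within $U$,

$$dG(X_1)\to1,\qquad dG(X_2)\to0,\qquad\vartheta(X_1)\to0,\qquad\vartheta(X_2)\to\kappa_j .$$

This proves the claim.

By compactness of $S\setminus U$, the forms $dG$ and $\vartheta$ are independent on $\{G\leq c\}$ for some sufficiently negative $c$. Hence $U_c=\{G\geq c\}$ is a compact manifold with boundary, and it is a deformation retract of $U$.

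Suppose that $\vartheta$ has no zero on $U$. At each point of $U_c$ there is then a vector $X$ with $\vartheta(X)>0$. At boundary points we can also require $dG(X)<0$. These conditions are open and convex, so a partition of unity yields a nowhere-vanishing vector field on $U_c$ which points outwards along the boundary. The Poincaré–Hopf theorem gives $\chi(U_c)=0$, contradicting (A.1). $\square$
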